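\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Maximal discrete correlation of any order in words of almost quadratic complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A recurring question about pseudorandom sequences is how much of the statistics of coin tossing can be reproduced by a sequence with very little freedom. For correlations this question has been pursued systematically since the work of Mauduit and S\'ark\"ozy~\cite{MS97}; see~\cite{MW22} for a survey of the automatic case. We measure the freedom of an infinite word $x=x_0x_1\cdots$ by its \emph{complexity} $p(n)$, the number of its distinct factors of length $n$. Automatic words have $p(n)=O(n)$, while a random word on $k$ symbols has $p(n)=k^n$.

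Let $k\geq2$ and let $x$ be a word over $\Z_k=\Z/k\Z$. Put $\delta(i_1,\ldots,i_m)=0$ if $x_{i_1}=\cdots=x_{i_m}$, and $\delta(i_1,\ldots,i_m)=1$ otherwise. A \emph{shift vector of order $m\geq2$} is an integer vector $\vr=(r_1,\ldots,r_m)$ with $0=r_1<\cdots<r_m$. We write $\gap(\vr)=\min_i(r_{i+1}-r_i)$. Grant, Shallit and Stoll~\cite{GSS09} introduced the \emph{discrete correlation}
\begin{equation}\label{cr}
C_{\vr}=\liminf_{N\to\infty}\frac1N\sum_{n<N}\delta(n+r_1,\ldots,n+r_m).
\end{equation}
Its value for a random word is $1-k^{1-m}$. They proved~\cite[Theorem~2.3]{GSS09} that no word exceeds this value by a fixed amount for all long shift vectors:
\begin{equation}\label{gss}
\lim_{\lambda\to\infty}\ \inf\{C_{\vr}:\ r_m\geq\lambda\}\leq1-k^{1-m}.
\end{equation}
We call $x$ \emph{$m$-extremal} if $C_{\vr}\geq1-k^{1-m}$ for every $\vr$ of order $m$. Such a word gives equality in~\eqref{gss} and has the largest possible value of $\inf_{\vr}C_{\vr}$.

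How simple can an extremal word be? For $m=2$ and squarefree $k$, the examples in~\cite{GSS09} are built from generalized Rudin--Shapiro sequences. Tahay~\cite{Ta20} treated all $k$. Marcovici, Stoll and Tahay~\cite{MST21} obtained automatic words whose pairs of symbols have the random distribution, and asked about higher orders. For $k=2$, the coefficient $\delta(i_1,i_2,i_3)$ is half the sum of the three coefficients of order two, so the Rudin--Shapiro sequence is also $3$-extremal. For general $m$, the extremal words known to us are those in which any $m$ symbols are statistically independent. Examples are normal words, typical realizations of the zero-entropy processes of Flaminio~\cite{Fl93}, and the Weyl sequence $\lfloor k\{\sqrt2\,n^m\}\rfloor$. By Rao's bound for orthogonal arrays~\cite{Ra47}, all such words have $p(n)\gg n^{\lfloor m/2\rfloor}$.

We show that extremality is much cheaper than independence. For every $k$ and $m$ there is a word of complexity at most $n^{2+o(1)}$ whose discrete correlation of order $m$ is \emph{strictly larger} than the random value for \emph{every} shift vector (Theorem~\ref{upper}). The exponent $2$ is the least one that serves for all $m$ (Theorem~\ref{lower}). The same construction determines the exact complexity exponent required for the correlations of all orders to approach their random values at a prescribed polynomial speed (Theorem~\ref{speed}).

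\medskip

Section~\ref{results} contains the statements, and Section~\ref{constr} describes the construction. In Section~\ref{pflower} we prove the lower bound by a moment argument. Section~\ref{pfprop} establishes the main property of the construction, from which Theorems~\ref{upper} and~\ref{speed} are deduced in Sections~\ref{pfupper} and~\ref{pfspeed}. Throughout, $\N=\{0,1,\ldots\}$ and $[q]=\{0,\ldots,q-1\}$.

\section{Bounds for the complexity of extremal words}\label{results}

Our main result is the following.

\begin{thm}\label{upper}
Let $k,m\geq2$. There is an infinite word over $k$ symbols with
\[
p(n)\leq n^2\exp\left(O\big(\sqrt{\log n}\,\log\log n\big)\right)
\]
such that, for every shift vector $\vr$ of order $m$, the limit in~\eqref{cr} exists and
\[
C_{\vr}>1-\frac1{k^{m-1}}.
\]
\end{thm}

The order $m$ affects only the implied constant. In the opposite direction we have a bound that holds for all words.

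\begin{thm}\label{lower}
Let $x$ be an $m$-extremal word over $k$ symbols and let $s=\lfloor m/2\rfloor$. There is $c=c(k,m)>0$ such that
\[
p(n)\geq c\,n^{2-2^{1-s}}\qquad(n\geq1).
\]
If $m\geq3$ and $x$ merely gives equality in~\eqref{gss}, the same holds with $s=\lfloor(m-1)/2\rfloor$.
\end{thm}

In particular, a $4$-extremal word has $p(n)\gg n^{3/2}$ and cannot be automatic. Let $\kappa(k,m)$ be the infimum of the numbers $\kappa$ for which some $m$-extremal word over $k$ symbols has $p(n)=O(n^\kappa)$.

\begin{cor}\label{exponent}
For all $k,m\geq2$ we have
\[
2-2^{1-\lfloor m/2\rfloor}\leq\kappa(k,m)\leq2.
\]
Hence $\lim_{m\to\infty}\kappa(k,m)=2$ for every $k$.
\end{cor}

It is essential that the words of Theorem~\ref{upper} exceed the random value. For comparison we record the form that Rao's bound takes for the discrete correlation.

\begin{prop}\label{rao}
If the averages in~\eqref{cr} converge to $1-k^{1-m}$ for every $\vr$ of order $m$, then $p(n)\geq\frac1k\binom{n}{\lfloor m/2\rfloor}$.
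\end{prop}

One may also ask for the random value only in the limit of large gaps, but for all orders at once. Qualitative mixing is compatible with complexity barely above linear, by work of Creutz, Pavlov and Rodock~\cite{CPR23}. The next theorem gives the exact cost of a rate.

\begin{thm}\label{speed}
Let $k\geq2$ and $\alpha\geq1$. Consider the words over $k$ symbols for which all limits in~\eqref{cr} exist and, for every $m\geq2$ and every $\vr$ of order $m$,
\begin{equation}\label{rate}
C_{\vr}=1-\frac1{k^{m-1}}+O_m\big(\gap(\vr)^{-\alpha}\big).
\end{equation}
Every such word has $p(n)\geq n^{2\alpha-o(1)}$, and there is one with $p(n)=n^{2\alpha+o(1)}$.
\end{thm}

Two things remain open. The constructions cited in the introduction give $\kappa(2,3)=1$ and, for $m=2$, examples of linear complexity, but we do not determine $\kappa(k,m)$ for any individual $m\geq4$, nor for $m=3$ and $k\geq3$. Moreover, our words are obtained by the probabilistic method, and we have no closed formula for them.

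\section{A hierarchical construction}\label{constr}

The construction has two ingredients. The first is a random process with slightly negative correlations at all distances. It is a variant of broadcasting on a tree below the Kesten--Stigum threshold (see~\cite{EKPS00}), in which siblings are sampled without replacement. The second removes the randomness from this process, one level at a time. Random hierarchical concatenation goes back to Ornstein~\cite{Or72}, and the reuse of short seeds at successive levels is in the spirit of Nisan's generator~\cite{Ni92}. Here neighbouring blocks share almost all of their seed, which keeps the number of factors across a block boundary small.

Fix $k,m\geq2$ and $\alpha\geq1$. Let $Q_0\geq2$ and $B\geq1$ be integers to be chosen later. Put $N_0=1$ and, for $j\geq1$,
\begin{equation}\label{param}
\begin{gathered}
q_j=k2^j,\qquad N_j=q_1\cdots q_j,\qquad\rho_j=\frac1{2\sqrt{q_j}},\\
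Q_j=\left\lceil\big(Bj^{10j}N_j^{2\alpha-1}\big)^{1/j}\right\rceil,\qquad E_j=Q_j^{\,j}.
\end{gathered}
\end{equation}
We view $\N$ as the set of leaves of a tree. The vertex $t$ of level $j$ is the interval $[tN_j,(t+1)N_j)$, and it has $q_j$ children of level $j-1$.

\begin{defn}\label{plan}
A \emph{letter of level $j$} is a triple $(\xi,b,d)\in[Q_j]\times\Z_k\times\Z_k$, consisting of a \emph{seed}, a \emph{signal} and a \emph{mask}. A \emph{plan of level $j\geq1$} is a list
\[
(\xi_i,o_i,c_i,e_i)_{i<q_j},\qquad\xi_i\in[Q_{j-1}],\quad o_i\in\{0,1\},\quad c_i,e_i\in\Z_k.
\]
Applied to a vertex with signal $b$ and mask $d$, it gives the $i$th child the letter
\[
(\xi_i,\ b,\ d+e_i)\quad\text{if }o_i=1,\qquad\qquad(\xi_i,\ d+c_i,\ d+e_i)\quad\text{if }o_i=0.
\]
In the first case the child is called \emph{open}. In a \emph{random plan} the $\xi_i$ and $e_i$ are uniform, $o_i=1$ with probability $\rho_j$, and the list $(c_i)$ is uniform among those containing each element of $\Z_k$ exactly $q_j/k$ times. All $\xi_i$, $e_i$, $o_i$ and the list $(c_i)$ are independent.
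\end{defn}

Give a vertex of level $J>j$ a uniform letter, and apply independent random plans to it and its descendants down to level $j$. Each descendant again has a uniform letter. The resulting laws are therefore consistent as $J$ grows, and they define a law $\mathbb I_j$ on sequences of letters of level $j$. Under $\mathbb I_j$ the seeds and masks are independent and uniform, and independent of the sequence of signals. Applying independent random plans to a sequence with law $\mathbb I_j$ gives the law $\mathbb I_{j-1}$.

\begin{defn}\label{table}
A \emph{table of level $j\geq1$} is a map $\varphi_j$ from $[Q_j]^j$ to the plans of level $j$. It defines a map $\Phi_j$ from sequences $(\xi_t,b_t,d_t)_{t\in\N}$ of level $j$ to sequences of level $j-1$: to the vertex $t$ apply the plan $\varphi_j(\xi_t,\ldots,\xi_{t+j-1})$.
\end{defn}

To obtain a word over $\Z_k$ from a sequence of level $0$, we use one of two maps $\Phi_0$.

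\medskip
\textbf{Example 1:} Put $x_t=b_t$ if $\xi_t=0$, and $x_t=d_t$ otherwise. This gives the words of Theorem~\ref{upper}.

\medskip
\textbf{Example 2:} Put $x_t=d_t$. This gives the words of Theorem~\ref{speed}.

\medskip

Let $\Psi_j=\Phi_0\Phi_1\cdots\Phi_j$. We call $u\in\N$ \emph{$j$-open} if its seed of level $0$ is $0$ and its ancestors of levels $0,\ldots,j-1$ (including $u$ itself) are open.

\begin{lem}\label{local}
Let $x=\Psi_j((\xi_t,b_t,d_t)_t)$ and $t=\lfloor u/N_j\rfloor$. Whether $u$ is $j$-open depends only on $u\bmod N_j$ and $\xi_t,\ldots,\xi_{t+j}$. In Example~1, if $u$ is $j$-open, then $x_u=b_t$. In all other cases of the two examples, $x_u-d_t$ depends only on $u\bmod N_j$ and $\xi_t,\ldots,\xi_{t+j}$.
\end{lem}

\begin{proof}
This is clear for $j=0$. For $j\geq1$, the ancestor of $u$ of level $j-1$ and the next $j-1$ vertices are children of $t$ or $t+1$, because $j<q_j$. The plans of $t$ and $t+1$ are determined by $\xi_t,\ldots,\xi_{t+j}$. The claim follows by induction from Definition~\ref{plan}.
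\end{proof}

Consequently, all words in the image of $\Psi_j$ together have at most $N_j(k^2Q_j)^{j+2}$ factors of a given length $n\leq N_j$. We have $\log N_j\asymp j^2$ and $Q_j^{j+2}\leq N_j^{2\alpha-1}\exp(O(j\log(j+1)))$. Choosing $j$ with $N_{j-1}<n\leq N_j$ bounds the number of these factors by
\begin{equation}\label{count}
n^{2\alpha}\exp\left(O\big(\sqrt{\log n}\,\log\log n\big)\right).
\end{equation}

A \emph{pattern of order $M$} is an event $F$ that prescribes the symbols at the positions of a set $S\subset\N$ with $1\leq|S|\leq M$. Its translate by $u$ is denoted $F+u$. Let $P_j$ be the image of $\mathbb I_j$ under $\Psi_j$, and put
\[
\mu_j(F)=\lim_{N\to\infty}\frac1N\sum_{u<N}P_j(F+u).
\]
The limit exists. Indeed, if $J>j$ and $S+u$ lies in a single vertex of level $J$, then $P_j(F+u)$ depends only on $u\bmod N_J$, and the density of the remaining $u$ tends to $0$ as $J\to\infty$. Thus $\mu_j$ is a shift-invariant probability measure on $\Z_k^{\N}$. Finally, let $R_j(u)$ be the probability that $u$ is $j$-open when the seeds of level $j$ are independent and uniform, and put
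\[
R_j=Q_0^{-1}\rho_1\cdots\rho_j=Q_0^{-1}2^{-j}N_j^{-1/2}.
\]

\begin{prop}\label{main}
For either choice of $\Phi_0$, the tables can be chosen with the following properties.
\begin{itemize}
\item[(a)] The measures $\mu_j$ converge to a shift-invariant ergodic measure $\mu$.
\item[(b)] For every pattern $F$ of order $M$ and every $j\geq\max(0,M-m)$,
\[
|\mu(F)-\mu_j(F)|\leq C\,B^{-1/2}(j+1)^{-2(j+1)}N_{j+1}^{-\alpha}.
\]
\item[(c)] For all $j$ and $u$ we have $|R_j(u)/R_j-1|\leq C'Q_0B^{-1/2}$.
\end{itemize}
Here $C$ depends only on $k,m,M$, and $C'$ only on $k,m$.
\end{prop}

For $J\geq j$ the image of $\Psi_J$ lies in that of $\Psi_j$. Hence $\mu$ is carried by words whose complexity is at most~\eqref{count}. By (a) and the ergodic theorem, there is a word of this complexity in which every pattern $F$ has frequency $\mu(F)$. We call such a word \emph{typical}.

\section{Proof of Theorem~\ref{lower} and Proposition~\ref{rao}}\label{pflower}

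For a vector $v$ and a finite set $S$, write $v_S=\prod_{i\in S}v_i$. Let $\vartheta=1/k$. Take a weak limit point of the empirical measures of the shifts of $x$, and let $z$ be a random word with this law. It is stationary, and almost surely all its factors are factors of $x$. Choose $a\in\Z_k$ uniformly and independently of $z$, and let $y_i$ be the indicator of $z_i=a$. Then $(y_0,\ldots,y_{n-1})$ takes at most $k\,p(n)$ values, and $\E y_i=\vartheta$. If $S$ is a translate of $\{r_1,\ldots,r_m\}$, then
\begin{equation}\label{ys}
\E y_S\leq\vartheta\,(1-C_{\vr}),
\end{equation}
with equality if the limit in~\eqref{cr} exists.

\begin{lem}\label{descend}
If $x$ is $m$-extremal, then $\E y_S\leq\vartheta^{|S|}$ for $|S|\leq m$. If $x$ gives equality in~\eqref{gss}, this holds for $|S|\leq m-1$. Under the hypothesis of Proposition~\ref{rao}, we have $\E y_S=\vartheta^{|S|}$ for $|S|\leq m$.
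\end{lem}

\begin{proof}
By the ergodic theorem, $Y=\lim_N N^{-1}\sum_{i<N}y_i$ exists almost surely, and $\E Y=\vartheta$. In each of the three cases, averaging~\eqref{ys} over the $m$-subsets of $[N]$ and letting $N\to\infty$ gives $\E Y^m\leq\vartheta^m$. By strict convexity, $Y=\vartheta$ almost surely. Now fix $S$ with $|S|<m$, and average~\eqref{ys} over all ways of adding $m-|S|$ elements of $[N]$. The left side tends to $\vartheta^{m-|S|}\E y_S$. This proves the claims for $|S|<m$, and for $|S|=m$ they are~\eqref{ys} itself.
\end{proof}

Under the hypothesis of Proposition~\ref{rao}, any $m$ of the $y_i$ are therefore independent. The products $\prod_{i\in S}(y_i-\vartheta)$ with $S\subseteq[n]$ and $|S|=\lfloor m/2\rfloor$ are then nonzero and orthogonal. They are functions on a set of at most $k\,p(n)$ points, which proves Proposition~\ref{rao}.

Theorem~\ref{lower} follows from Lemma~\ref{descend} and the next lemma. Its proof uses positivity of tensor powers, as do the bounds of Welch and Levenshtein for codes (see~\cite{Le98}). Since only one-sided information is available, we test the hypothesis against two independent copies of $y$.

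\begin{lem}\label{moment}
Let $s\geq1$, and let $y\in\{0,1\}^n$ be a random vector with at most $P$ values. Suppose that $\E y_i=\vartheta$ for all $i$, and that $\E y_S\leq\vartheta^{|S|}$ for $|S|\leq2s$. Then $P\gg_{k,s}n^{2-2^{1-s}}$.
\end{lem}

\begin{proof}
We may assume that $n$ is large. Constants depend only on $k$ and $s$, and products of vectors are taken coordinatewise. Let $l$ be even with $2\leq l\leq2s$, and let $\sigma_l(v)=\sum_{|S|=l}v_S$. For $v\in[-1,1]^n$ and $Z=\sum_iv_i$ we have
\begin{equation}\label{newton}
\big|\,l!\,\sigma_l(v)-Z^l\,\big|\leq C\big(n|Z|^{l-2}+n^{l/2}\big).
\end{equation}
To see this, express $l!\,\sigma_l$ in power sums. Every term other than $Z^l$ contains $a\leq l-2$ factors $Z$ and at most $(l-a)/2$ higher power sums, each of modulus at most $n$. In particular,
\begin{equation}\label{newton2}
l!\,\sigma_l(v)\geq\tfrac12Z^l-Cn^{l/2}.
\end{equation}

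For $|S|=l$ put $g(S)=\vartheta^l-\E y_S\geq0$. Then
\begin{equation}\label{gv}
\sum_{|S|=l}g(S)v_S=\vartheta^l\sigma_l(v)-\E\,\sigma_l(yv).
\end{equation}
Let $A=\E(\sum_iy_iv_i)^l$, so that $A\geq(\vartheta Z)^l$ by Jensen's inequality. By~\eqref{newton} and H\"older's inequality,
\[
l!\,\E\,\sigma_l(yv)\geq A-CnA^{1-2/l}-Cn^{l/2}.
\]
As a function of $A$, the right side is increasing beyond a constant multiple of $n^{l/2}$, and it is $O(n^{l/2})$ before that point. It is thus at least $(\vartheta Z)^l-O(n|Z|^{l-2}+n^{l/2})$. Together with~\eqref{newton} and~\eqref{gv}, this gives
\begin{equation}\label{test}
\sum_{|S|=l}g(S)v_S\ll n|Z|^{l-2}+n^{l/2}\qquad\text{as an upper bound, for all }v\in[-1,1]^n.
\end{equation}

Let $\bar y=n^{-1}\sum_iy_i$ and $h_i=y_i-\bar y$. Let $(y',h')$ be an independent copy of $(y,h)$, and put
\[
G=\sum_ih_ih_i'=\sum_iy_ih_i',\qquad A_l=\E\,G^l+n^{l/2},\qquad A_0=1,\qquad w(S)=\E\,h_S.
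\]
Apply~\eqref{test} first with $v=(1,\ldots,1)$, and then with $v=hh'$ followed by an expectation. We obtain
\[
\sum_Sg(S)\ll n^{l-1},\qquad\sum_Sg(S)w(S)^2\ll nA_{l-2}.
\]
Next take $v=h'$ in~\eqref{gv} and average over $h'$. Since $\sum_ih_i'=0$, we have $\sigma_l(h')=O(n^{l/2})$ by~\eqref{newton}. Hence, by~\eqref{newton2},
\[
-\sum_Sg(S)w(S)\geq\frac{\E\,G^l}{2\,l!}-Cn^{l/2}.
\]
As $g\geq0$, the Cauchy--Schwarz inequality now yields
\[
A_l\ll\big(n^{l-1}\cdot nA_{l-2}\big)^{1/2}+n^{l/2}\ll\big(n^lA_{l-2}\big)^{1/2}.
\]
By induction, $A_{2s}\ll n^{2s-2+2^{1-s}}$.

The $y_i$ have nonpositive covariances, so $\Var\bar y\leq1/n$. Thus $\vartheta/2\leq\bar y\leq3/4$ with probability at least $1/2$. With probability at least $1/(4P)$ this happens and also $y'=y$. In that event $G=n\bar y(1-\bar y)\geq\vartheta n/8$. Therefore $A_{2s}\gg n^{2s}/P$, and the lemma follows.
\end{proof}

\section{Proof of Proposition~\ref{main}}\label{pfprop}

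We choose the tables in turn. The entries of $\varphi_j$ will be independent random plans. The first lemma compares such a table with a fresh plan at every vertex.

\begin{lem}\label{sample}
Let $t_1,\ldots,t_l\in\N$ be distinct, and let $H$ be a function of $l$ plans of level $j$ with values in $[0,1]$. Let $\widetilde H$ be its value at $l$ independent random plans, and suppose that $\Var\widetilde H\leq v$. Put $w_t=(\xi_t,\ldots,\xi_{t+j-1})$ and
\[
\overline H=\E_\xi\,H\big(\varphi_j(w_{t_1}),\ldots,\varphi_j(w_{t_l})\big),
\]
where $\E_\xi$ averages over independent uniform seeds. For $\tau\geq1$, with probability at least $1-2e^{-\tau}$ over the table,
\[
\big|\overline H-\E\widetilde H\big|\ll\sqrt{\frac{vl^2\tau}{E_j}}+\frac{l^2\tau}{E_j}.
\]
The implied constant is absolute.
\end{lem}

\begin{proof}
Let $I$ be the set of assignments of the seeds that occur, and let $\theta=l^2/E_j$. For $t\neq t'$ we have $w_t=w_{t'}$ with probability exactly $1/E_j$, even if the two windows overlap. Discarding the assignments with a repeated window thus causes an error of at most $\theta$. For each remaining assignment, the value of $H$ has the law of $\widetilde H$.

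A given assignment shares a table entry with at most $\theta|I|$ assignments, itself included. So the remaining assignments can be split into $\Delta\leq\theta|I|$ classes, in each of which the values of $H$ are independent. We use Janson's form of Bernstein's inequality~\cite[Theorem~2.3]{Ja04}. It says that a sum of centred variables of modulus at most $1$, whose variances add up to at most $V$ and which split into $\Delta$ independent classes, has modulus at least $T$ with probability at most
\[
2\exp\left(-\frac{8T^2}{25\Delta(V+T/3)}\right).
\]
Take $V=v|I|$, and let $T$ be a large constant multiple of $|I|(\sqrt{v\theta\tau}+\theta\tau)$.
\end{proof}

Applied directly with $v=1$, this lemma would only lead to cubic complexity in Theorem~\ref{upper}. We gain a factor $N_j$ in the variance by averaging over the position inside a block.

From now on constants depend only on $k,m,M$. For a pattern $F$ of order $M$ on a set $S$, define a function of a sequence $\omega$ of level $j$ by
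\[
X_j(\omega)=\frac1{N_j}\,\#\{u<N_j:\ \Psi_j(\omega)\in F+u\}.
\]
If $T$ denotes the shift, then
\begin{equation}\label{rec}
X_j(\omega)=\frac1{q_j}\sum_{i<q_j}X_{j-1}(T^i\Phi_j\omega).
\end{equation}
By Lemma~\ref{local}, $X_j$ depends only on the signals and masks of the vertices $\lfloor r/N_j\rfloor+\{0,1\}$ and on the plans of the vertices $\lfloor r/N_j\rfloor+\{0,1,2\}$, where $r\in S$. These plans are determined by the seeds in $\lfloor r/N_j\rfloor+[0,j+1]$.

Let $\nu_j=\nu_j(F)$ be the mean of $X_j$ for independent uniform letters. Let $V_j$ be the supremum of its variance under the same law, over all patterns of order $M$. For fixed signals and masks of level $j$, let $\widetilde X_j$ be the right side of~\eqref{rec} when independent random plans are used in place of the table.

\begin{lem}\label{variance}
For all values of the signals and masks of level $j$,
\[
\E\big(\widetilde X_j-\nu_{j-1}\big)^2\ll\frac{j\,V_{j-1}}{q_j}.
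\]
\end{lem}

\begin{proof}
Write $q=q_j$, $\rho=\rho_j$, $V=V_{j-1}$, and let $Y_i=X_{j-1}\circ T^i-\nu_{j-1}$. Under the uniform law, $Y_i$ has mean $0$ and second moment at most $V$. It depends on the letters in
\[
W_i=i+\bigcup_{r\in S}\big(\lfloor r/N_{j-1}\rfloor+[0,j]\big),
\]
and it involves at most $2M$ signals.

With independent random plans, the seeds and masks of level $j-1$ are independent and uniform, and independent of the signals. Any $l\leq4M$ entries of the list $(c_i)$ take given values with probability $k^{-l}(1+O(1/q))$. Hence the joint law of the variables occurring in $Y_i$ and $Y_{i'}$ has density
\[
\big(1+O(1/q)\big)\prod_tf_t(b_t)
\]
with respect to the uniform law. Here the product runs over the signals involved, and $f_t=1+O(\rho)$ is the density of the signal $b_t$.

It follows that $\E Y_iY_{i'}=O(V)$ in all cases. Suppose that $W_i$ and $W_{i'}$ are disjoint. Under the product density, $Y_i$ and $Y_{i'}$ are then independent, and each has mean $O(\rho\sqrt V)$. Thus
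\[
\E Y_iY_{i'}=O(\rho^2V+V/q)=O(V/q).
\]
For each $i$, only $O(j)$ indices $i'$ have $W_i\cap W_{i'}\neq\emptyset$. Summing over $i,i'<q$ and dividing by $q^2$ proves the lemma.
\end{proof}

\emph{Choice of the table.} Suppose that $\varphi_1,\ldots,\varphi_{j-1}$ have been chosen. We apply Lemma~\ref{sample} to the following functions:
\begin{itemize}
\item $X_j$ and $(X_j-\nu_{j-1})^2$, for every pattern of order $j+m$ and every choice of the signals and masks involved;
\item the indicator that $u$ is $j$-open, for each $u<N_j$.
\end{itemize}
A gap of $S$ larger than $(j+4)N_j$ can be reduced by $N_j$ without changing the quantities in that lemma, since the two sides involve disjoint sets of letters and plans. Likewise we may assume that $\min S<N_j$. This leaves $\exp(O_{k,m}(j^3))$ cases. With $\tau$ a suitable multiple of $j^3$, some table $\varphi_j$ satisfies all the resulting inequalities, and we fix one.

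Now let $F$ have order $M\leq j+m$, and let $v\ll jV_{j-1}/q_j$ be the bound of Lemma~\ref{variance}. Both $\widetilde X_j$ and $(\widetilde X_j-\nu_{j-1})^2$ have variance at most $v$. For all signals and masks, we therefore have
\begin{align}
\big|\E_\xi X_j-\E\widetilde X_j\big|&\ll\sqrt{vj^3/E_j}+j^3/E_j,\label{first}\\
\E_\xi(X_j-\nu_{j-1})^2&\ll v+j^3/E_j.\label{second}
\end{align}
Average~\eqref{second} over uniform signals and masks. Since $E_j\geq N_j$, we get
\[
N_jV_j\ll jN_{j-1}V_{j-1}+j^3\qquad(j\geq\max(1,M-m)).
\]
Starting from the trivial bound $V_j\leq1$ at the preceding level, we conclude that
\begin{equation}\label{vbound}
V_j\ll j^{2j}/N_j,\qquad v\ll j^{2j}/N_j.
\end{equation}
These constants do not depend on $B$ or $Q_0$.

\emph{Proof of (b).} Condition on the signals and masks of level $j$. The average of $P_j(F+u)$ over the integers $u$ in a vertex of level $j$ then becomes $\E_\xi X_j$, and that of $P_{j-1}(F+u)$ becomes $\E\widetilde X_j$. By~\eqref{param}, \eqref{first}, \eqref{vbound} and $2\alpha-1\geq\alpha$,
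\[
|\mu_j(F)-\mu_{j-1}(F)|\ll B^{-1/2}j^{-2j}N_j^{-\alpha}.
\]
Summing over $j$ shows that the $\mu_j$ converge to a shift-invariant measure $\mu$, and proves (b).

\emph{Proof of (a).} Let $A_L=L^{-1}\sum_{u<L}1_{F+u}$. Up to an error $O(N_j/L)$, every translate of $A_L$ is an average of translates of $X_j$. So~\eqref{second} and~\eqref{vbound} give, for large $j$,
\[
\limsup_{L\to\infty}\int(A_L-\nu_{j-1})^2\,d\mu_j\ll\frac{j^{2j}}{N_j}+\frac{j^3}{E_j}.
\]
Apart from a constant, the integrand is a linear combination of patterns of order $2M$ whose coefficients have total modulus at most $3$. By (b), replacing $\mu_j$ with $\mu$ changes the integral by a quantity that tends to $0$ as $j\to\infty$, uniformly in $L$. Hence $\lim_LA_L$ has variance $0$ under $\mu$. This holds for every pattern, so $\mu$ is ergodic.

\emph{Proof of (c).} With independent random plans at level $j$, the position $u$ is $j$-open with probability $\rho_jR_{j-1}(u)$. The inequality of Lemma~\ref{sample} with $v=1$ gives
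\[
\left|\frac{R_j(u)}{R_j}-\frac{R_{j-1}(u)}{R_{j-1}}\right|\ll\frac1{R_j}\sqrt{\frac{j^3}{E_j}}\leq Q_0B^{-1/2}\,2^jj^{3/2-5j}.
\]
The right side is summable over $j$, and $R_0(u)=R_0$. \qed

\section{Proof of Theorem~\ref{upper}}\label{pfupper}

Take $\alpha=1$ and the map $\Phi_0$ of Example~1. For $b,b'\in\Z_k$, put $\chi(b,b')=k-1$ if $b=b'$, and $\chi(b,b')=-1$ otherwise.

\begin{lem}\label{negative}
Under $\mathbb I_j$ we have $\E\chi(b_t,b_{t'})\leq0$ for all $t\neq t'$. If $t$ and $t'$ have a common ancestor of level $j+2$, then
\[
\E\chi(b_t,b_{t'})\leq-\frac1{16\,q_{j+1}q_{j+2}}.
\]
\end{lem}

\begin{proof}
First consider two children of one vertex of level $i$. If both are open, their signals agree. If exactly one is open, their signals are independent and uniform. If neither is open, their signals agree with probability $(q_i/k-1)/(q_i-1)$. Since $q_i\geq4$ and $\rho_i\leq1/4$, the expectation of $\chi$ is
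\[
(k-1)\left(\rho_i^2-\frac{(1-\rho_i)^2}{q_i-1}\right)\leq-\frac1{4q_i}.
\]
Now consider children of two different vertices of level $i$. The masks of these two vertices are independent and uniform, so there is no contribution unless both children are open. The expectation for the children is thus $\rho_i^2=1/(4q_i)$ times the expectation for their parents. Following the ancestors of $t$ and $t'$ until they meet gives both assertions.
\end{proof}

Assume that $B$ is so large in terms of $Q_0$ that Proposition~\ref{main}(c) gives $R_j/2\leq R_j(u)\leq2R_j$. Let $\vr$ have order $m$, and let $F$ be the event $x_{r_1}=\cdots=x_{r_m}$, which is a disjoint union of $k$ patterns. Choose $j\geq0$ with
\begin{equation}\label{scale}
(j+1)N_j\leq\gap(\vr)<(j+2)N_{j+1}.
\end{equation}
For $u\in\N$ put $u_i=u+r_i$ and $t_i=\lfloor u_i/N_j\rfloor$. The intervals $[t_i,t_i+j]$ are disjoint. By Lemma~\ref{local}, under $P_j$ and conditionally on the signals of level $j$, the symbols $x_{u_i}$ are independent. Each equals $b_{t_i}$ with probability $R_j(u_i)$ and is uniform otherwise. Therefore
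\[
P_j(F+u)=\E\sum_{a\in\Z_k}\prod_{i=1}^m\frac{1+R_j(u_i)\chi(a,b_{t_i})}k.
\]
We have $\sum_a\chi(a,b)=0$ and $\sum_a\chi(a,b)\chi(a,b')=k\chi(b,b')$. Expanding the product gives
\[
k^{m-1}P_j(F+u)=1+\sum_{i<i'}R_j(u_i)R_j(u_{i'})\,\E\chi(b_{t_i},b_{t_{i'}})+O_{k,m}(R_j^3).
\]
By Lemma~\ref{negative}, no term of the sum is positive. By~\eqref{scale}, the two closest positions are at distance less than $N_{j+2}/2$. So they have a common ancestor of level $j+2$ for a set of $u$ of density at least $1/2$. Averaging over $u$, we obtain
\[
k^{m-1}\mu_j(F)\leq1-\frac{R_j^2}{128\,q_{j+1}q_{j+2}}+O_{k,m}(R_j^3).
\]
Since $N_j\geq4^j$, we have $R_jq_{j+1}q_{j+2}\leq8k^2/Q_0$. We now fix $Q_0=Q_0(k,m)$ so large that the error term is at most half the preceding term for every $j$. Then
\[
\mu_j(F)\leq k^{1-m}-\frac{c}{8^jN_{j+1}},
\]
where $c>0$ depends only on $k$ and $m$. On the other hand, Proposition~\ref{main}(b) with $M=m$ gives, for every $j\geq0$,
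\[
|\mu(F)-\mu_j(F)|\leq\frac{kC}{B^{1/2}(j+1)^{2(j+1)}N_{j+1}}.
\]
The sequence $8^j(j+1)^{-2(j+1)}$ is bounded. So if $B=B(k,m)$ is large enough, then $\mu(F)<k^{1-m}$ for every $\vr$. A typical word has $C_{\vr}=1-\mu(F)>1-k^{1-m}$, with an existing limit, and its complexity is bounded by~\eqref{count}. \qed

\section{Proof of Theorem~\ref{speed}}\label{pfspeed}

For the existence statement, carry out the construction with the given $\alpha$, with $m=Q_0=2$ and $B=1$, and with the map $\Phi_0$ of Example~2. Let $\vr$ have any order $M$, let $F$ be a pattern on its positions, and choose $j$ as in~\eqref{scale}. By Lemma~\ref{local}, the $M$ symbols involve different masks of level $j$. They are thus independent and uniform under $P_j$, and $\mu_j(F)=k^{-M}$. If $j\geq M$, Proposition~\ref{main}(b) and~\eqref{scale} give
\[
|\mu(F)-k^{-M}|\ll(j+1)^{-2(j+1)}N_{j+1}^{-\alpha}\ll\gap(\vr)^{-\alpha}.
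\]
If $j<M$, the gap is bounded in terms of $k$ and $M$, and the last estimate is trivial. A typical word therefore satisfies~\eqref{rate} for all orders, and it has $p(n)\leq n^{2\alpha+o(1)}$ by~\eqref{count}.

For the lower bound, let $x$ be any word as in the theorem, and define $y$ as in Section~\ref{pflower}. Fix $0<\varepsilon<1$ and an even integer $l\geq4\alpha/\varepsilon$. Let $I$ be the set of multiples of $D=\lfloor n^{1-\varepsilon}\rfloor$ in $[n]$, and let $L=|I|\asymp n^\varepsilon$. Put $f_i=y_i-\vartheta$ for $i\in I$. By~\eqref{ys} and~\eqref{rate}, we have $\E y_S=\vartheta^{|S|}+O(D^{-\alpha})$ for $S\subseteq I$ with $|S|\leq l$. Hence $\E f_S=O(D^{-\alpha})$ when $|S|=l$.

Let $f'$ be an independent copy of $f$, and put $G=\sum_{i\in I}f_if_i'$. By~\eqref{newton2},
\[
\E\,G^l\ll\sum_{S\subseteq I,\ |S|=l}(\E f_S)^2+L^{l/2}\ll L^lD^{-2\alpha}+L^{l/2}.
\]
With probability at least $1/(k\,p(n))$ we have $f=f'$, and then $G\geq L/k^2$. It follows that
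\[
\frac1{p(n)}\ll D^{-2\alpha}+L^{-l/2}\ll n^{-2\alpha(1-\varepsilon)}.
\]
Since $\varepsilon$ is arbitrary, $p(n)\geq n^{2\alpha-o(1)}$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{CPR23} D.~Creutz, R.~Pavlov and S.~Rodock, Measure-theoretically mixing subshifts with low complexity, \emph{Ergodic Theory Dynam. Systems} \textbf{43} (2023).

\bibitem{EKPS00} W.~Evans, C.~Kenyon, Y.~Peres and L.~J.~Schulman, Broadcasting on trees and the Ising model, \emph{Ann. Appl. Probab.} \textbf{10} (2000), 410--433.

\bibitem{Fl93} L.~Flaminio, Mixing $k$-fold independent processes of zero entropy, \emph{Proc. Amer. Math. Soc.} \textbf{118} (1993), 1263--1269.

\bibitem{GSS09} E.~Grant, J.~Shallit and T.~Stoll, Bounds for the discrete correlation of infinite sequences on $k$ symbols and generalized Rudin--Shapiro sequences, \emph{Acta Arith.} \textbf{140} (2009), 345--368; arXiv:0812.3186.

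\bibitem{Ja04} S.~Janson, Large deviations for sums of partly dependent random variables, \emph{Random Structures Algorithms} \textbf{24} (2004), 234--248.

\bibitem{Le98} V.~I.~Levenshtein, Universal bounds for codes and designs, in: \emph{Handbook of Coding Theory}, Elsevier, 1998, 499--648.

\bibitem{MST21} I.~Marcovici, T.~Stoll and P.-A.~Tahay, Discrete correlations of order 2 of generalised Rudin--Shapiro sequences: a combinatorial approach, arXiv:2006.13162.

\bibitem{MS97} C.~Mauduit and A.~S\'ark\"ozy, On finite pseudorandom binary sequences I: Measure of pseudorandomness, the Legendre symbol, \emph{Acta Arith.} \textbf{82} (1997), 365--377.

\bibitem{MW22} L.~M\'erai and A.~Winterhof, Pseudorandom sequences derived from automatic sequences, arXiv:2105.03086.

\bibitem{Ni92} N.~Nisan, Pseudorandom generators for space-bounded computation, \emph{Combinatorica} \textbf{12} (1992), 449--461.

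\bibitem{Or72} D.~S.~Ornstein, On the root problem in ergodic theory, in: \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, 1972, 347--356.

\bibitem{Ra47} C.~R.~Rao, Factorial experiments derivable from combinatorial arrangements of arrays, \emph{Suppl. J. Roy. Statist. Soc.} \textbf{9} (1947), 128--139.

\bibitem{Ta20} P.-A.~Tahay, Discrete correlation of order 2 of generalized Rudin--Shapiro sequences on alphabets of arbitrary size, arXiv:2002.12074.

\end{thebibliography}
}

\end{document}
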